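\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wmlt}{wmlt}
\DeclareMathOperator{\minrk}{minrk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gc}{\overline{G}}

\title{Super Stable Frameworks and the Inertia Bound of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inertia bound of a graph is the least number of nonnegative eigenvalues of a weighted adjacency matrix.
We show that the inertia bound of the random graph $G(n,p)$ has the order of its clique cover number for all $1/n\le p\le 1-3/n$.
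For $p=1/2$ this order is $n/\log n$, which proves a conjecture of Kwan and Wigderson.
The proof views a weighted adjacency matrix as a coned framework, normalizes it by sliding, and approximates it with few cables and struts.
We also determine, up to a constant factor, the largest dimension in which every general position framework of a random graph is super stable.
\end{abstract}

\section{Introduction}\label{sec:intro}
The inertia bound, which goes back to Cvetkovi\'c~\cite{Cv}, is one of the two classical spectral upper bounds on the independence number $\alpha(G)$ of a graph $G$. The other is the ratio bound. Both allow a free choice of edge weights. For the ratio bound the best choice is found by semidefinite programming. For the inertia bound the optimization is not convex, and it is difficult to show that no choice of weights works well. In this paper we approach this difficulty through the stresses of tensegrities.

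A {\em weighted adjacency matrix} of $G$ is a Hermitian matrix $A$ indexed by $V(G)$ such that $A[u,v]=0$ unless $uv\in E(G)$. In particular its diagonal is zero. Let $n_+(A)$ and $n_{\ge0}(A)$ be the numbers of positive and of nonnegative eigenvalues of $A$. The {\em inertia bound} of $G$ is
\[
\iota(G):=\min\{n_{\ge0}(A): \text{$A$ is a weighted adjacency matrix of $G$}\},
\]
and $\iota_{\R}(G)$ is the same minimum over real matrices. If $\Gc$ denotes the complement of $G$, then
\begin{equation}\label{eq:sandwich}
\alpha(G)\le\iota(G)\le\iota_{\R}(G)\le\chi(\Gc).
\end{equation}

The first graph with $\alpha(G)<\iota_{\R}(G)$ was found by Sinkovic~\cite{S}. Kwan and Wigderson~\cite{KW} obtained a polynomial gap by proving $\iota(G)\ge n/4$ for every $C_4$-free graph on $n$ vertices. They conjectured that for a typical graph the inertia bound lies at the upper end of (\ref{eq:sandwich}), that is, $\iota(G(n,1/2))=\Omega(n/\log n)$ with high probability. Tang, Zhang, and Elphick~\cite{TZE} showed that $\iota$ is unbounded on graphs with $\alpha\le2$. Their method uses the spectral gap of the complement, and for $G(n,1/2)$ it does not go beyond the order $\sqrt n$. We know of no better earlier bound.

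We prove the conjecture and determine the order of $\iota$ at essentially every density. Throughout the paper we assume $1/n\le p\le1-3/n$ and put
\[
q:=1-p,\qquad h:=\ln(1/p),\qquad D:=nh .
\]
When $q$ is small, $D$ is close to the average degree of the complement.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, with high probability, $G\sim G(n,p)$ satisfies
\[
2^{-18}\frac{D}{\ln D}\le\iota(G)\le\chi(\Gc)\le C\frac{D}{\ln D}.
\]
In particular, $\iota(G(n,1/2))=\Theta(n/\log n)$ with high probability.
\end{theorem}

Since $\alpha(G(n,1/2))$ is about $2\log_2n$, the inertia bound of almost every graph exceeds its independence number by a factor of order $n/\log^2n$. We have not tried to optimize the constants.

Our starting point is the work of Oba and Tanigawa~\cite{OT} on the Colin de Verdi\`ere number $\nu$. They read a matrix supported on a graph as a stress of the cone over the graph, and they use the sliding and slicing operations of Connelly, Gortler, and Theran~\cite{CGT} to show that $\nu-1$ is the largest dimension of a super stable tensegrity realization. The same translation applies to $\iota_{\R}$. It shows that $\iota_{\R}(G)-1$ is the smallest dimension in which some framework of $\Gc$ has no nonzero positive semidefinite stress. Going back from matrices to frameworks, we obtain the following.

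\begin{theorem}\label{thm:super}
Suppose in addition that $q\ge32(\ln n)/n$. With high probability, $H\sim G(n,q)$ has the following properties.
\begin{description}
\item[(i)] If $d+1\le2^{-19}D/\ln D$, then every general position framework of $H$ in $\R^d$ is super stable.
\item[(ii)] If $CD/\ln D\le d\le n-2$, then some general position framework of $H$ in $\R^d$ has no nonzero positive semidefinite stress matrix and is not universally rigid.
\end{description}
\end{theorem}

In (i) the points may be chosen after the graph has been revealed.

The proof of Theorem~\ref{thm:main} has two steps. By sliding, a weighted adjacency matrix with few positive eigenvalues gives unit vectors whose inner products vanish on the non-edges and have a large sum of squares. We then approximate these vectors by adding cables and struts one at a time. The list of added members is short, and yet it predicts many edges of $G$, which is unlikely in a random graph. A single energy pays for the members at all levels of accuracy, and this is why no logarithmic factor is lost.

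Several ingredients have precedents. Diagonal rescaling is used for the inertia bound in~\cite{KW}, and our normalization is a relative of Forster's theorem~\cite{F}. The log-determinant energy and its rank-one updates are standard in covariance selection and metric learning~\cite{De,DKJSD}, and its use for removing a logarithm is known in online learning~\cite{Ch}. Sharing one budget among all scales is in the spirit of Talagrand~\cite{T}. A union bound over short descriptions of matrices is the method of Golovnev, Regev, and Weinstein~\cite{GRW} for the minrank. Their descriptions need low rank, whereas our matrices may be nonsingular.

\medskip

Section~\ref{sec:stress} relates the inertia bound to stresses and gives the sliding lemma. Section~\ref{sec:construction} describes the approximation by cables and struts, and Section~\ref{sec:random} proves Theorem~\ref{thm:main}. Section~\ref{sec:relation} gives consequences for the weak maximum likelihood threshold and the minrank. Theorem~\ref{thm:super} is proved in Section~\ref{sec:super}.

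\medskip

All graphs are simple and have vertex set $V$ with $|V|=n$. {\em With high probability} means with probability tending to one as $n\to\infty$, where $p$ may depend on $n$. Our assumption on $p$ gives $q\le h$ and $3\le D\le n\ln n$. As $t/\ln t$ is increasing for $t\ge3$, it follows that
\begin{equation}\label{eq:range}
D/\ln D\le n .
\end{equation}
For a Hermitian matrix $B$ we write $B=B_+-B_-$ for the decomposition into positive and negative parts, and $|B|=B_++B_-$. Thus $\tr|B|$ is the trace norm of $B$.

\section{Inertia Bound and Stress Matrices}\label{sec:stress}
In this section we recall super stability, express it through weighted adjacency matrices of the complement, and apply sliding to these matrices.

\subsection{Super stability}
A {\em framework} $(H,z)$ in $\R^d$ is a graph $H$ with a map $z:V\to\R^d$. It is {\em $d$-dimensional} if its points affinely span $\R^d$, and in {\em general position} if any $d+1$ of them are affinely independent. Let $U_z\subseteq\R^V$ be the span of the all-one vector and the $d$ coordinate vectors of $z$. A {\em stress matrix} of $(H,z)$ is a real symmetric matrix $\Omega$ such that $U_z\subseteq\ker\Omega$ and $\Omega[u,v]=0$ for all distinct non-adjacent $u,v$. These are the Laplacians of the equilibrium stresses.

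A $d$-dimensional framework is {\em super stable} if it satisfies the following two conditions.
\begin{description}
\item[Stress condition:] It has a positive semidefinite stress matrix of rank $n-d-1$.
\item[Conic condition:] No nonzero symmetric matrix $M$ satisfies $(z(u)-z(v))^\top M(z(u)-z(v))=0$ for all $uv\in E(H)$.
\end{description}
Connelly~\cite{C82} proved that a super stable framework is {\em universally rigid}: every framework of $H$ with the same edge lengths, in any dimension, is congruent to it.

\begin{lemma}\label{lem:duality}
Let $(\Gc,z)$ be a $d$-dimensional framework.
\begin{description}
\item[(i)] It has no nonzero positive semidefinite stress matrix if and only if some real weighted adjacency matrix of $G$ is negative definite on $U_z^\perp$.
\item[(ii)] If no nonzero real weighted adjacency matrix of $G$ is negative semidefinite on $U_z^\perp$, then it is super stable.
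\end{description}
\end{lemma}
\begin{proof}
Let the columns of $Q$ be an orthonormal basis of $U_z^\perp$. Let $\mathcal K$ be the space of matrices $Q^\top AQ$, where $A$ runs over the real weighted adjacency matrices of $G$. The stress matrices of $(\Gc,z)$ are exactly the matrices $QXQ^\top$ with $X$ symmetric and orthogonal to $\mathcal K$. By the separation theorem, a linear space of symmetric matrices contains a definite matrix if and only if its orthogonal complement contains no nonzero semidefinite matrix. Applied to $\mathcal K$ this gives (i), and applied to $\mathcal K^\perp$ it gives the stress condition in (ii).

For the conic condition, let $M$ be a symmetric matrix such that $A[u,v]:=(z(u)-z(v))^\top M(z(u)-z(v))$ vanishes on $E(\Gc)$. Then $A$ is a weighted adjacency matrix of $G$, and expanding its entries shows that $\xi^\top A\xi=0$ for all $\xi\in U_z^\perp$. The assumption of (ii) gives $A=0$. Since the points affinely span $\R^d$, polarization gives $M=0$.
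\end{proof}

\noindent
{\bf Example 1 (Clique partitions).}
Partition $V$ into $\chi(\Gc)$ cliques of $G$, and let $A$ be the adjacency matrix of their disjoint union. Each clique contributes exactly one nonnegative eigenvalue. This proves the last inequality of (\ref{eq:sandwich}).

\subsection{Sliding and slicing}
Regard vectors indexed by $V$ as a framework of a cone whose apex is the origin. {\em Sliding} multiplies each vector by a nonzero scalar, and {\em slicing} slides all of them into an affine hyperplane. On matrices, sliding acts by a diagonal congruence, so it preserves both the zero pattern and the inertia. The next proposition is the counterpart for $\iota_{\R}$ of the main identity of~\cite{OT}.

\begin{proposition}\label{prop:slicing}
Let $0\le d\le n-1$. Then $\iota_{\R}(G)\le d+1$ if and only if some $d$-dimensional framework of $\Gc$ has no nonzero positive semidefinite stress matrix. In this case the framework can be chosen in general position and with the same edge lengths as an $(n-1)$-dimensional framework.
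\end{proposition}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:duality}(i). For necessity, let $A$ be a real weighted adjacency matrix with $n_{\ge0}(A)\le d+1$. There is an $n\times(d+1)$ matrix $Y$ of full column rank such that $A$ is negative definite on $\ker Y^\top$. This is an open condition on $Y$. Hence we may assume that any $d+1$ rows of $Y$ are independent and that its first column has no zero entry.

Let $S$ be the diagonal matrix formed from the first column. The rows of $S^{-1}Y$ have the form $(1,z(v)^\top)$, where $z$ is in general position in $\R^d$. The weighted adjacency matrix $A'=S^{-1}AS^{-1}$ is negative definite on $U_z^\perp=S\ker Y^\top$, so Lemma~\ref{lem:duality}(i) applies.

Let $\Delta[u,v]=\|z(u)-z(v)\|^2$. On $\mathbf 1^\perp$ the form $\Delta$ is negative semidefinite with kernel $U_z^\perp$. Thus $\Delta+tA'$ is negative definite on $\mathbf 1^\perp$ for small $t>0$. Its diagonal is zero, so it is the squared distance matrix of $n$ affinely independent points. It agrees with $\Delta$ on $E(\Gc)$.
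\end{proof}

For lower bounds we slide onto a sphere in place of a hyperplane. We say that a matrix $A$ is {\em matched} on a nonempty set $W$ of indices if there is a permutation $\pi$ of $W$ with $A[v,\pi(v)]\ne0$ for all $v\in W$. This holds if the principal submatrix on $W$ is nonsingular. For Hermitian $A$ it also holds if $W$ is the vertex set of a matching in the graph of nonzero entries.

\begin{lemma}\label{lem:sliding}
Let $A$ be a Hermitian matrix that is matched on $W$. Then there is a Hermitian matrix $B$ indexed by $W$ such that $n_+(B)\le n_+(A)$, every diagonal entry of $|B|$ equals one, and $B[u,v]=0$ whenever $A[u,v]=0$.
\end{lemma}
\begin{proof}
By interlacing we may replace $A$ with its principal submatrix on $W$. Let $\mathcal O$ be the closure of the set of matrices $SAS$, where $S$ is a positive diagonal matrix with $\det S=1$. Choose $B\in\mathcal O$ of minimum trace norm. The zeros of $A$ are zeros of $B$, and $n_+(B)\le n_+(A)$ by Sylvester's law and the continuity of eigenvalues.

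The product $\prod_vB[v,\pi(v)]$ is constant on $\mathcal O$, and hence nonzero. So $B$ has no zero row, and the numbers $b_v:=|B|[v,v]$ are positive. Let $g$ be their geometric mean, and let $S$ be diagonal with entries $\sqrt{g/b_v}$. Then $\det S=1$ and $SBS\in\mathcal O$. By minimality and the triangle inequality,
\[
\sum_{v\in W}b_v=\tr|B|\le\tr|SBS|\le\tr(SB_+S)+\tr(SB_-S)=g|W|.
\]
The equality case of the AM--GM inequality gives $b_v=g$ for all $v$. Thus $B/g$ is the required matrix.
\end{proof}

\noindent
{\bf Example 2 (Stars).}
Let $B$ be a nonzero weighted adjacency matrix of a star with at least two leaves. The diagonal entry of $|B|$ at the center is the sum of those at the leaves, so the diagonal cannot be constant. Hence the assumption of Lemma~\ref{lem:sliding} cannot be dropped.

\section{Constructing Sparse Stresses}\label{sec:construction}
In this section we describe an operation that moves a configuration toward a given target, and we encode sequences of such operations by words. No graph is involved yet.

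We work with $2n$ points, indexed by two copies $v',v''$ of each $v\in V$. Let $\mathcal P$ be the set of ordered pairs of distinct vertices. For $a=(u,v)\in\mathcal P$ let $f_a:=e_{u'}-e_{v''}\in\R^{2n}$, where $e_i$ is the $i$-th standard basis vector. For a positive definite matrix $\Omega$ of size $2n$, put
\[
s_a(\Omega):=f_a^\top\Omega^{-1}f_a .
\]
This is the squared distance between $u'$ and $v''$ in the configuration with Gram matrix $\Omega^{-1}$.

\subsection{Adding a cable or a strut}
For $a\in\mathcal P$, $\varepsilon\in\{1,-1\}$ and $0<\delta\le1/2$, consider the operation
\begin{equation}\label{eq:update}
\Omega\ \longmapsto\ \Omega':=\Omega+\frac{t}{s_a(\Omega)}f_af_a^\top,\qquad t:=-\frac{\varepsilon\delta}{1+\varepsilon\delta}.
\end{equation}
It adds the stress matrix of a cable if $\varepsilon=-1$ and of a strut if $\varepsilon=1$. The eigenvalues of $\Omega^{-1/2}\Omega'\Omega^{-1/2}$ are $1,\dots,1$ and $1+t=(1+\varepsilon\delta)^{-1}$. So $\Omega'$ is positive definite and $\det\Omega'=(1+t)\det\Omega$.

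Given a positive definite target $\Sigma$, put $\sigma_a:=f_a^\top\Sigma f_a$ and define the {\em energy}
\[
\Psi(\Omega):=\tr(\Omega\Sigma)-\ln\det(\Omega\Sigma)-2n .
\]
The energy is nonnegative, since the eigenvalues of $\Omega\Sigma$ are positive and $\lambda-\ln\lambda-1\ge0$ for $\lambda>0$.

\begin{lemma}\label{lem:energy}
If $\varepsilon(\sigma_a/s_a(\Omega)-1)\ge\delta$, then $\Psi(\Omega')\le\Psi(\Omega)-\delta^2/3$.
\end{lemma}
\begin{proof}
The signs of $t$ and $\varepsilon$ are opposite, so the assumption gives $t\sigma_a/s_a(\Omega)\le t(1+\varepsilon\delta)=-\varepsilon\delta$. Therefore
\[
\Psi(\Omega')-\Psi(\Omega)=\frac{t\sigma_a}{s_a(\Omega)}-\ln(1+t)\le-\varepsilon\delta+\ln(1+\varepsilon\delta)\le-\frac{\delta^2}{2}+\frac{\delta^3}{3}\le-\frac{\delta^2}{3}.\qedhere
\]
\end{proof}

\subsection{Words}\label{subsec:words}
The operation (\ref{eq:update}) does not refer to the target. A sequence of operations can therefore be repeated from a record of the pairs, the signs and the accuracies.

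Put $\delta_k:=2^{-k}/5$ for $k\ge1$. A {\em state} is a pair $(\Omega,k)$, and the initial state is $(I/2,1)$. We use the following letters.
\begin{itemize}
\item The letter $\triangleright$ replaces $k$ with $k+1$.
\item For each $a\in\mathcal P$ and $\varepsilon\in\{1,-1\}$ there are an {\em unmarked} letter $(a,\varepsilon)$ and a {\em marked} letter $(a,\varepsilon)^*$. Both apply (\ref{eq:update}) with $\delta=\delta_k$.
\end{itemize}
Marked letters will be used only on non-edges, which are cheaper to specify when they are rare.

Every finite word $w$ leads from the initial state to a state $(\Omega,k)$. We associate with it two sets of unordered pairs:
\begin{align*}
F(w)&:=\{uv: |4/s_a(\Omega)-1|\ge\delta_k\text{ for some }a\in\{(u,v),(v,u)\}\},\\
M(w)&:=\{uv: \text{$(u,v)$ or $(v,u)$ occurs in a marked letter of $w$}\}.
\end{align*}
Our targets will have $\sigma_a=4$ on non-edges, so $F(w)$ is the set of pairs that $w$ predicts to be edges.

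Give the letter $\triangleright$ weight $1/18$, each unmarked letter weight $1/(18n^2)$, and each marked letter weight $1/(18nD)$. Let $\mu(w)$ be the product of the weights of the letters of $w$, and let $|w|$ be its length.

\begin{lemma}\label{lem:words}
The sum of $\mu(w)q^{|M(w)|}$ over all words $w$ with $|M(w)|\le nD$ is at most $2$.
\end{lemma}
\begin{proof}
The family of these words is closed under taking prefixes. Fix a word $w$ in it and consider its extensions by one letter. There are at most $2n^2$ unmarked letters. At most $2n^2$ marked letters enlarge $M(w)$, and each of them contributes an extra factor $q$. The other marked letters number $4|M(w)|\le4nD$. Since $n^2q\le nD$, the terms of all extensions add up to at most
\[
\frac1{18}+\frac{2n^2}{18n^2}+\frac{2n^2q+4nD}{18nD}\le\frac12
\]
times the term of $w$. Hence the words of length $j$ contribute at most $2^{-j}$.
\end{proof}

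\section{The Inertia Bound of Random Graphs}\label{sec:random}
In Subsection~\ref{subsec:typical} we isolate the property of $G(n,p)$ that we need. In Subsection~\ref{subsec:vectors} we derive from it an inequality for unit vectors, which is the main technical step. Subsection~\ref{subsec:proof} combines this inequality with sliding.

\subsection{Typical graphs}\label{subsec:typical}
For a graph $G$ and an unordered pair $e$, put $\phi(e)=p^{-1/2}$ if $e\in E(G)$ and $\phi(e)=1/2$ otherwise. Define
\[
Z(G):=\sum_w\mu(w)\prod_{e\in F(w)}\phi(e),
\]
where the sum is over the words with $|M(w)|\le nD$ and $M(w)\subseteq E(\Gc)$. We call $G$ {\em typical} if $|E(\Gc)|\le nD$ and $Z(G)\le n$.

\begin{lemma}\label{lem:typical}
The graph $G\sim G(n,p)$ is typical with probability at least $1-3/n$.
\end{lemma}
\begin{proof}
The mean and the variance of $|E(\Gc)|$ are at most $nD/2$. By Chebyshev's inequality, $|E(\Gc)|>nD$ has probability at most $2/(nD)\le1/n$.

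The variables $\phi(e)$ are independent, and $\E\phi(e)=\sqrt p+(1-p)/2\le1$. For a fixed word $w$, the event $M(w)\subseteq E(\Gc)$ has probability $q^{|M(w)|}$. Conditioning on it makes $\phi=1/2$ on $M(w)$ and does not affect the other pairs. Thus the expected contribution of $w$ to $Z(G)$ is at most $\mu(w)q^{|M(w)|}$. Lemma~\ref{lem:words} gives $\E Z(G)\le2$, and so $Z(G)>n$ has probability at most $2/n$.
\end{proof}

\subsection{Vectors orthogonal on non-edges}\label{subsec:vectors}

\begin{theorem}\label{thm:vectors}
Let $G$ be typical, and let $W\subseteq V$ have size $m\ge1$. Let $x_v,y_v$ $(v\in W)$ be real unit vectors, in any dimension, such that $\langle x_u,y_v\rangle=0$ for all distinct non-adjacent $u,v\in W$. Then
\[
\sum_{u,v\in W,\ u\ne v}|\langle x_u,y_v\rangle|^2\le2^{13}\,\frac mh\,\ln\frac{nD}{m}.
\]
For complex unit vectors the same holds with $2^{14}$ in place of $2^{13}$.
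\end{theorem}
\begin{proof}
The complex case follows by applying the real case, with the inner product $\mathrm{Re}\langle\cdot,\cdot\rangle$, to $(x_v,y_v)$ and to $(x_v,iy_v)$. So assume that the vectors are real.

For $v\notin W$ choose unit vectors $x_v,y_v$ in new dimensions, each orthogonal to all the other vectors. Let $\Gamma$ be the Gram matrix of the $2n$ vectors, with $x_v$ at index $v'$ and $y_v$ at index $v''$. We take $\Sigma=I+\Gamma$ as the target. For $a=(u,v)\in\mathcal P$ put $c_a=\langle x_u,y_v\rangle$. Then $\sigma_a=4-2c_a$, and $\sigma_a=4$ if $uv\notin E(G)$. The matrix $\Sigma/2$ has trace $2n$, and it is the direct sum of an identity matrix and a matrix of size $2m$ whose eigenvalues are at least $1/2$. Hence
\begin{equation}\label{eq:initial}
\Psi(I/2)=-\ln\det(\Sigma/2)\le2m\ln2 .
\end{equation}

We now generate a random sequence of letters. The graph and the vectors are fixed, and all probabilities below refer to this sequence. In a state $(\Omega,k)$, call $a\in\mathcal P$ {\em violated} if $|\sigma_a/s_a(\Omega)-1|\ge\delta_k$, and let $\varepsilon_a$ be the sign of $\sigma_a/s_a(\Omega)-1$. Starting from the initial state, repeatedly apply the first of the following rules that is available.
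\begin{enumerate}
\item If at least $m$ violated pairs are non-edges of $G$, choose one such pair $a$ uniformly at random and append $(a,\varepsilon_a)^*$.
\item If at least $m/h$ pairs are violated, choose a violated pair $a$ uniformly at random and append $(a,\varepsilon_a)$.
\item Otherwise, denote the current word by $w_k$ and append $\triangleright$.
\end{enumerate}

We first bound the lengths of the words. Let $T_k$ be the number of applications of Rules 1 and 2 at level $k$. By Lemma~\ref{lem:energy}, each of them lowers the energy by at least $4^{-k}/75$. By (\ref{eq:initial}), every outcome satisfies $\sum_k4^{-k}T_k\le150m\ln2$. In particular, each $w_k$ is defined and takes finitely many values. Since $|w_k|=T_1+\dots+T_k+k-1$,
\begin{equation}\label{eq:length}
\sum_{k\ge1}4^{-k}|w_k|=\frac43\sum_{k\ge1}4^{-k}T_k+\frac19\le139m .
\end{equation}

We next show that $w_k$ predicts many edges and few non-edges. Let $(\Omega,k)$ be its state, write $s_a=s_a(\Omega)$, and put
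\[
t_k:=|F(w_k)\cap E(G)|,\qquad N_k:=|\{a\in\mathcal P:|c_a|\ge2^{-k}\}|.
\]
For a non-edge $a$, the inequality in the definition of $F(w_k)$ says exactly that $a$ is violated. As Rule 1 is not available,
\begin{equation}\label{eq:false}
|F(w_k)\setminus E(G)|\le m .
\end{equation}
Suppose that $a=(u,v)$ is not violated and $uv\notin F(w_k)$. Then $|\sigma_a-s_a|<\delta_ks_a$ and $|4-s_a|<\delta_ks_a$. The second inequality gives $s_a<4/(1-\delta_k)<5$, and so
\[
|c_a|=\tfrac12|\sigma_a-4|<\delta_ks_a<2^{-k}.
\]
Thus each pair counted by $N_k$ is violated or lies over a member of $F(w_k)$. It is also an edge of $G$, because $c_a\ne0$. As Rule 2 is not available,
\begin{equation}\label{eq:true}
N_k\le2t_k+m/h .
\end{equation}

We now use the assumption that $G$ is typical. Put $\Lambda=18nD/m$. Under Rules 1, 2 and 3, a given letter is appended with conditional probability at most $1/m$, $h/m$ and $1$, respectively. In each case this is at most $\Lambda$ times the weight of the letter. Hence $\Pr[w_k=w]\le\Lambda^{|w|}\mu(w)$ for every word $w$. Moreover $M(w_k)\subseteq E(\Gc)$ and $|E(\Gc)|\le nD$, so every possible value of $w_k$ occurs in the sum defining $Z(G)$. By (\ref{eq:false}),
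\[
\E\left[\Lambda^{-|w_k|}\,2^{-m}\exp(ht_k/2)\right]\le\E\Big[\Lambda^{-|w_k|}\prod_{e\in F(w_k)}\phi(e)\Big]\le Z(G)\le n .
\]
Jensen's inequality yields $\frac h2\E t_k\le\ln n+m\ln2+\E|w_k|\ln\Lambda$. The number $N_k$ is not random, so (\ref{eq:true}) gives
\[
hN_k\le m+4\ln n+4m\ln2+4\,\E|w_k|\ln\Lambda .
\]
Let $L=\ln(nD/m)$. Then $L\ge\ln3>1$ and $\ln\Lambda\le4L$. Also $\ln n\le mL$, because $m\ln(3n/m)$ is increasing for $1\le m\le n$. Therefore
\begin{equation}\label{eq:level}
hN_k\le8mL+16L\,\E|w_k| .
\end{equation}

Finally, every $c\in[-1,1]$ satisfies $c^2\le3\sum4^{-k}$, where the sum is over the $k\ge1$ with $2^{-k}\le|c|$. By (\ref{eq:level}) and (\ref{eq:length}),
\[
\sum_{a\in\mathcal P}c_a^2\le3\sum_{k\ge1}4^{-k}N_k\le(8+48\cdot139)\frac{mL}{h}\le2^{13}\frac{mL}{h}.\qedhere
\]
\end{proof}

\subsection{Counting positive eigenvalues}\label{subsec:proof}

\begin{theorem}\label{thm:matched}
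Let $G$ be typical, and let $A$ be a weighted adjacency matrix of $G$ that is matched on a set of $m$ vertices. Then
\[
n_+(A)\ge2^{-16}\frac{hm}{\ln(nD/m)}.
\]
In particular, $n_+(A)\ge2^{-18}D/\ln D$ if $m\ge n/2$.
\end{theorem}
\begin{proof}
Take $B$ as in Lemma~\ref{lem:sliding}. Since $\tr B=0$ and $\tr|B|=m$, the positive eigenvalues of $B$ add up to $m/2$. There are at most $n_+(A)$ of them, so the Cauchy--Schwarz inequality gives
\[
\frac{m^2}{4}\le n_+(A)\tr B^2=n_+(A)\sum_{u\ne v}|B[u,v]|^2 .
\]
The matrix
\[
\begin{pmatrix}|B|&B\\B&|B|\end{pmatrix}=\begin{pmatrix}B_+&B_+\\B_+&B_+\end{pmatrix}+\begin{pmatrix}B_-&-B_-\\-B_-&B_-\end{pmatrix}
\]
is positive semidefinite with unit diagonal. Hence $B[u,v]=\langle x_u,y_v\rangle$ for some complex unit vectors, and Theorem~\ref{thm:vectors} bounds the last sum by $2^{14}(m/h)\ln(nD/m)$. This proves the first claim. If $m\ge n/2$, then $hm\ge D/2$ and $\ln(nD/m)\le2\ln D$, which gives the second.
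\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:typical} we may assume that $G$ is typical. Let $A$ be a weighted adjacency matrix of $G$, and let $m$ be its rank. If $m<n/2$, then $n_{\ge0}(A)>n/2$, which suffices by (\ref{eq:range}). Otherwise we use that a Hermitian matrix of rank $m$ has a nonsingular principal submatrix of size $m$. So $A$ is matched on $m\ge n/2$ vertices, and Theorem~\ref{thm:matched} gives the lower bound.

The upper bound on $\chi(\Gc)$ is classical, and we only check that it covers our range. Suppose $D\ge\ln^3n$. Color $\Gc$ greedily as in~\cite{GM}, and let $k=\lceil2D/\ln D\rceil$. If the first $k$ color classes currently have sizes $n_1,\dots,n_k$, then the next vertex fits into none of them with probability
\[
\prod_{i=1}^k(1-p^{n_i})\le\exp(-kp^{n/k})\le\exp(-2\sqrt D/\ln D)=o(1/n).
\]
Thus $k$ colors suffice with high probability. For $D<\ln^3n$ we use \L uczak's theorem~\cite{L}: there is a constant $d_0$ such that $\chi(G(n,q))\le nq/\ln(nq)$ with high probability whenever $d_0\le nq=o(n)$. Here $3\le nq\le D$, and the case $nq<d_0$ follows by monotonicity in $q$.
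\end{proof}

\section{Consequences for Other Graph Parameters}\label{sec:relation}
The {\em weak maximum likelihood threshold} $\wmlt(H)$ is the least number of samples for which the maximum likelihood estimate in the Gaussian graphical model of $H$ exists with positive probability. See~\cite{GS}, and~\cite{BDG} for its description by stresses. By Dempster's criterion~\cite{De}, the estimate exists for an $n\times r$ sample matrix $Y$ exactly when $YY^\top$ agrees with a positive definite matrix on the diagonal and on $E(H)$.

\begin{corollary}
Every graph satisfies $\wmlt(\Gc)=\iota_{\R}(G)$. Hence $\wmlt(G(n,q))=\Theta(D/\ln D)$ with high probability.
\end{corollary}
\begin{proof}
For $H=\Gc$ the criterion says that $YY^\top-A$ is positive definite for some real weighted adjacency matrix $A$ of $G$. The set of such $Y$ is open, so it has positive measure if it is nonempty. For a given $A$, a suitable $n\times r$ matrix $Y$ exists if and only if $n_{\ge0}(A)\le r$. The second claim follows from (\ref{eq:sandwich}) and Theorem~\ref{thm:main}.
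\end{proof}

The {\em minrank} $\minrk_{\mathbb F}(G)$ is the least rank of a matrix over a field $\mathbb F$ that has nonzero diagonal entries and vanishes at distinct non-adjacent pairs. It is at most $\chi(\Gc)$. Extending~\cite{GRW}, Alon, Balla, Gishboliner, Mond, and Mousset~\cite{ABG} proved that the minrank of $G(n,p)$ is $\Omega(D/\ln n)$ over every field. Over $\R$ and $\C$ the following bound is stronger when $D=n^{o(1)}$.

\begin{corollary}
With high probability, the minrank of $G(n,p)$ over $\R$ and over $\C$ is $\Theta(D/\ln D)$.
\end{corollary}
\begin{proof}
Let $G$ be typical, and let $X$ be a complex matrix of rank $r$ as in the definition. The Hermitian matrix $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ has $r$ positive eigenvalues and is matched on all $2n$ indices. Lemma~\ref{lem:sliding} gives a matrix $B=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$ in which $Y$ has at most $r$ nonzero singular values, with sum $n$. Since $|B|$ is block diagonal, $|B|+B$ is a positive semidefinite matrix with unit diagonal and off-diagonal block $Y$. By Theorem~\ref{thm:vectors} and (\ref{eq:range}),
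\[
\frac{n^2}{r}\le\sum_{u,v}|Y[u,v]|^2\le n+2^{14}\frac nh\ln D\le2^{15}\frac nh\ln D .
\]
Thus $r\ge2^{-15}D/\ln D$. The upper bound follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Super Stability of Random Graphs}\label{sec:super}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:slicing}, every low-dimensional framework of a random graph has a nonzero positive semidefinite stress matrix. Super stability also requires maximum rank and the conic condition. We obtain both from Theorem~\ref{thm:matched}, which applies to singular matrices as well.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Write $H=\Gc$ with $G\sim G(n,p)$. Part (ii) follows from Proposition~\ref{prop:slicing}, because $\iota_{\R}(G)\le\chi(H)\le CD/\ln D$ with high probability.

For (i), let $X$ be a set of $s$ vertices with $1\le s\le n/2$. The number of edges of $H$ leaving $X$ is binomial with mean at least $qsn/2$. By Chernoff's bound, it is less than $qsn/4$ with probability at most $\exp(-qsn/16)\le n^{-2s}$. By a union bound and Lemma~\ref{lem:typical}, we may assume that $G$ is typical and that
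\begin{equation}\label{eq:expansion}
\text{every $X$ with $1\le|X|\le n/2$ has a vertex with at least $qn/4$ $H$-neighbors outside $X$.}
\end{equation}
We have $D/\ln D\le2qn$. For $q\le1/2$ this holds because $h\le2q$, and otherwise it holds by (\ref{eq:range}). Hence $d+1\le qn/4$.

Let $(H,z)$ be in general position in $\R^d$. Then a nonzero vector of $U_z$ has at most $d$ zero entries. Suppose that $(H,z)$ is not super stable. By Lemma~\ref{lem:duality}(ii), some real weighted adjacency matrix $A\ne0$ of $G$ is negative semidefinite on $U_z^\perp$. It satisfies $n_+(A)\le d+1<2^{-18}D/\ln D$.

Consider the graph of nonzero entries of $A$. By Theorem~\ref{thm:matched}, a maximal matching of this graph has fewer than $n/2$ vertices. So the graph has an inclusion-minimal vertex cover $X$ with $1\le|X|<n/2$. Put $J=V\setminus X$, so that $A$ vanishes on $J\times J$.

Let $\xi\in U_z^\perp$ be supported on $J$. Then $\xi^\top A\xi=0$, and semidefiniteness gives $\eta^\top A\xi=0$ for all $\eta\in U_z^\perp$. Thus $A\xi\in U_z$. This vector vanishes on $J$ and $|J|>d$, so $A\xi=0$. As this holds for every such $\xi$, each row of $A$ agrees on $J$ with a vector of $U_z$.

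By (\ref{eq:expansion}), some $v\in X$ has at least $d+1$ $H$-neighbors in $J$. Row $v$ of $A$ vanishes at these vertices, and therefore on all of $J$. Then $X\setminus\{v\}$ is also a vertex cover, contradicting the minimality of $X$.
\end{proof}

Our argument loses constant factors in several places, and it leaves the leading constant in Theorem~\ref{thm:main} undetermined.

\begin{problem}
Does $G\sim G(n,1/2)$ satisfy $\iota(G)=(1-o(1))\chi(\Gc)$ with high probability?
\end{problem}

\end{document}
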